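\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\title{The mild It\^o formula from the It\^o isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note proves the mild It\^o formula of Da Prato, Jentzen and R\"ockner, in full generality, from Taylor's theorem and the It\^o isometry. The proof shows that the squared distance between the two sides of the formula has expectation zero. It uses no other It\^o formula, in finite or infinite dimensions, and no quadratic variation.
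\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$, $U$ and $V$ be separable real Hilbert spaces, let $W$ be a cylindrical Wiener process on $U$ and let $A$ generate a strongly continuous semigroup on $H$. For Lipschitz maps $F\colon H\to H$ and $B\colon H\to HS(U,H)$, consider a mild solution
\[
X_t=e^{At}X_0+\int_0^t e^{A(t-s)}F(X_s)\,ds+\int_0^t e^{A(t-s)}B(X_s)\,dW_s
\]
of the corresponding stochastic partial differential equation. Such a process need not be a semimartingale. Theorem~1 in Da Prato, Jentzen \& R\"ockner~\cite{DJR} nevertheless expands $\varphi(t,X_t)$ for every $V$-valued function $\varphi$ of class $C^{1,2}$, with the derivatives of $\varphi$ evaluated at $e^{A(t-s)}X_s$. This \emph{mild It\^o formula} holds for a large class of processes with measurable two-parameter semigroups, and it requires neither moments of $X$ nor bounds on $\varphi$. It is restated as Theorem~\ref{thm} below.

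We first recall how it has been proved. One of the two arguments in~\cite{DJR} dilates the semigroup to a group, as in Filipovi\'c, Tappe \& Teichmann~\cite{FTT}, and covers a special case. The other is general. Following Conus \& Dalang~\cite{CD}, it freezes the terminal time in the integrands and then invokes the infinite dimensional It\^o formula, Theorem~2.4 in Brze\'zniak, Van Neerven, Veraar \& Weis~\cite{BNVW}. The same frozen process underlies the Banach space version in Cox, Jentzen, Kurniawan \& Pu\v{s}nik~\cite{CJKP} (see Lemma~3.2 there). For extensions to jump noise and to Volterra equations, see Albeverio et al.~\cite{AGMRS} and Theorem~4.8 in Gasteratos \& Pannier~\cite{GP}.

Freezing the terminal time takes a few lines. We keep this step and claim no improvement of it. The analytic work lies in the quoted It\^o formula, whose Hilbert space case is precisely Theorem~\ref{thm} for the identity semigroup. In~\cite{BNVW} it is obtained by reducing to scalar test functions, approximating the initial value, drift and diffusion by elementary ones, passing to the limit in each term, and quoting the finite dimensional It\^o formula. The usual proofs of the latter need two further limit theorems, one for Riemann sums of stochastic integrals and one for sums of squared increments.

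The simplification offered here is to replace this whole chain by one inequality between expectations. We regard the right-hand side of the desired formula as an extra coordinate $y$ and consider
\[
f(s,x,y)=\|\varphi(s,x)-y\|_V^2 .
\]
The ordinary chain rule shows that the formal drift of $f$ along the enlarged process is zero. It therefore suffices to prove that a nonnegative function which starts at zero and has zero formal drift stays at zero (Lemma~\ref{lem:zero}). In that statement the random terms of Taylor's expansion need not converge to anything. They only need to have mean zero, and they do by the It\^o isometry (Lemma~\ref{lem:iso}). The only results of stochastic calculus that we quote are the basic properties (a) and (b) of the integral listed in Section~\ref{sec:calc}.

Both devices have classical antecedents. Deducing It\^o's formula from information on expectations, by enlarging the process and finding a combination with zero drift and diffusion, is an idea from the finite dimensional martingale approach of Stroock \& Varadhan (cf.\ Chapter~4 in~\cite{SV}). Partitions made of stopping times are familiar from Bichteler~\cite{Bi} and Karandikar~\cite{Ka}, and from proofs of the classical formula such as the one in Chapter~I of Bass~\cite{Ba}. Here the two are combined, and each stopping time is the first moment at which the required Taylor inequality fails. This is why no boundedness or uniform continuity of the derivatives on balls is needed.

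\section{Mild calculus from second moments}\label{sec:calc}

We work in the setting of Section~2 in~\cite{DJR}. Let $\I\subset[0,\infty)$ be a closed interval with nonempty interior, let $\tau=\min\I$ and let $\angle=\{(s,t)\in\I^2\colon s<t\}$. Let $(\Omega,\F,\P)$ carry a normal (complete and right-continuous) filtration $(\F_t)_{t\in\I}$. Let $U$, $V$ and $\check H\subset\tilde H\subset\hat H$ be separable real Hilbert spaces, the inclusions being continuous and dense. Let $Q\in L(U)$ be symmetric and nonnegative, let $W$ be a cylindrical $Q$-Wiener process for the filtration, and let $(g_j)_{j\in\mathcal J}$ be an orthonormal basis of $U_0=Q^{1/2}(U)$, where $\|u\|_{U_0}=\|Q^{-1/2}u\|_U$.

Subscripts on norms are mostly omitted. Operators defined on $U_0$ carry the Hilbert--Schmidt norm, and derivatives carry the operator norm. A function $\varphi(s,x)$ is of class $C^{1,2}$ if $\varphi$ and its partial Fr\'echet derivatives $\partial_1\varphi$, $\partial_2\varphi$, $\partial_2^2\varphi$ are jointly continuous. For a separable real Hilbert space $E$, a bounded bilinear map $G$ on $E\times E$ and $b\in HS(U_0,E)$, put
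\begin{equation}\label{eq:tr}
\tr_bG=\sum_{j\in\mathcal J}G(bg_j,bg_j),
\qquad\text{and note that}\qquad
\sum_{j\in\mathcal J}\|G(bg_j,bg_j)\|\le\|G\|\,\|b\|^2 .
\end{equation}

Let $[t_0,t]\subset\I$ and let $b$ be a predictable $HS(U_0,E)$-valued process with $\int_{t_0}^t\|b_u\|^2du<\infty$ a.s. The integral $M_s=\int_{t_0}^sb_u\,dW_u$ has the following properties, which come with its construction (see Sections~2.3--2.5 in Pr\'ev\^ot \& R\"ockner~\cite{PR}).
\begin{itemize}
\item[(a)] It is continuous and adapted. It is linear in $b$, depends only on the $du\otimes\P$-equivalence class of $b$, and commutes with bounded linear operators. For every stopping time $\sigma$ with values in $[t_0,t]$ we have $M_\sigma=\int_{t_0}^t\one_{\{u\le\sigma\}}b_u\,dW_u$ a.s.
\item[(b)] If $\E\int_{t_0}^t\|b_u\|^2du<\infty$, then $\E M_t=0$ and $\E\|M_t\|^2=\E\int_{t_0}^t\|b_u\|^2du$.
\end{itemize}

\subsection{Mild It\^o processes}

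The following notion is Definition~1 in~\cite{DJR}.

\begin{definition}[Mild It\^o process]\label{def}
Let $S\colon\angle\to L(\hat H,\check H)$ be such that $(s,t)\mapsto S_{s,t}v$ is Borel measurable for each $v\in\hat H$ and $S_{s,t}S_{r,s}=S_{r,t}$ for $r<s<t$. Let $X$, $Y$ and $Z$ be predictable processes on $\I$ with values in $\tilde H$, $\hat H$ and $HS(U_0,\hat H)$. We call $X$ a mild It\^o process with semigroup $S$, mild drift $Y$ and mild diffusion $Z$ if, for each $t\in\I$ with $t>\tau$, almost surely
\begin{equation}\label{eq:int}
\int_\tau^t\|S_{s,t}Y_s\|_{\check H}+\|S_{s,t}Z_s\|^2_{HS(U_0,\check H)}\,ds<\infty
\end{equation}
and
\begin{equation}\label{eq:mild}
X_t=S_{\tau,t}X_\tau+\int_\tau^tS_{s,t}Y_s\,ds+\int_\tau^tS_{s,t}Z_s\,dW_s .
\end{equation}
\end{definition}

In particular, $X_t\in\check H$ a.s.\ for each $t>\tau$. For fixed $t$ the map $(s,v)\mapsto S_{s,t}v$ is measurable in $s$ and continuous in $v$, hence jointly measurable. Thus $S_{s,t}X_s$, $S_{s,t}Y_s$ and $S_{s,t}Z_s$ are predictable processes in $s\in[\tau,t)$.

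\subsection{The formula and its proof}

\begin{theorem}[Mild It\^o formula; Theorem~1 in~\cite{DJR}]\label{thm}
Let $X,S,Y,Z$ be as in Definition~\ref{def}, let $\varphi\in C^{1,2}(\I\times\check H,V)$ and let $(t_0,t)\in\angle$. Then, almost surely,
\begin{gather}
\int_{t_0}^t\|\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Y_s\|
+\|\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Z_s\|^2\,ds<\infty,\label{eq:w1}\\
\int_{t_0}^t\|\partial_1\varphi(s,S_{s,t}X_s)\|
+\|\partial_2^2\varphi(s,S_{s,t}X_s)\|\,\|S_{s,t}Z_s\|^2_{HS(U_0,\check H)}\,ds<\infty\label{eq:w2}
\end{gather}
and
\begin{equation}\label{eq:ito}
\begin{split}
\varphi(t,X_t)={}&\varphi(t_0,S_{t_0,t}X_{t_0})
+\int_{t_0}^t\partial_1\varphi(s,S_{s,t}X_s)\,ds\\
&+\int_{t_0}^t\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Y_s\,ds
+\int_{t_0}^t\partial_2\varphi(s,S_{s,t}X_s)S_{s,t}Z_s\,dW_s\\
&+\frac12\sum_{j\in\mathcal J}\int_{t_0}^t
\partial_2^2\varphi(s,S_{s,t}X_s)(S_{s,t}Z_sg_j,S_{s,t}Z_sg_j)\,ds .
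\end{split}
\end{equation}
\end{theorem}

By \eqref{eq:tr}, \eqref{eq:w1} and \eqref{eq:w2}, every term of \eqref{eq:ito} exists and the sum may be taken inside the integral. The first summand of \eqref{eq:w2} corrects a misprint; see Remark~\ref{rem}.

The proof uses two lemmas. In both, $E$, $b$ and $M$ are as in (a).

\begin{lemma}[Isometry with random coefficients]\label{lem:iso}
Let $\sigma\le\rho$ be stopping times in $[t_0,t]$ with $\E\int_\sigma^\rho\|b_u\|^2du<\infty$, and let $\Delta=M_\rho-M_\sigma$. Let $\ell$ and $G$ be a random linear and a random bilinear form on $E$, with norms bounded by a constant, such that $\ell(x)$ and $G(x,y)$ are $\F_\sigma$-measurable for all $x,y\in E$. Then
\[
\E\|\Delta\|^2=\E\int_\sigma^\rho\|b_u\|^2du,\qquad
\E\,\ell(\Delta)=0,\qquad
\E\,G(\Delta,\Delta)=\E\int_\sigma^\rho\tr_{b_u}G\,du .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
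For $A\in\F_\sigma$, apply (a) to the stopping times $\rho\one_A+\sigma\one_{A^c}$ and $\sigma$ to get $\one_A\Delta=\int_{t_0}^t\one_A\one_{\{\sigma<u\le\rho\}}b_u\,dW_u$. Now (b) gives the first identity. With polarization it also gives the other two for $\ell=\one_A\langle e,\cdot\rangle$ and $G=\one_A\langle e,\cdot\rangle\langle e',\cdot\rangle$, where $e,e'\in E$. By linearity and uniform approximation, $\one_A$ may be replaced by any bounded $\F_\sigma$-measurable factor. Hence the identities hold for $\ell(P_n\cdot)$ and $G(P_n\cdot,P_n\cdot)$, where $P_n$ are finite rank orthogonal projections increasing to the identity. Let $n\to\infty$ and use dominated convergence, with constant multiples of $\|\Delta\|$, $\|\Delta\|^2$ and $\|b_ug_j\|^2$ as majorants.
\end{proof}

Next let $\zeta_{t_0}$ be an $\F_{t_0}$-measurable random variable in $E$ and let $a$ be a predictable $E$-valued process with $\int_{t_0}^t\|a_u\|\,du<\infty$ a.s. Put
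\[
\zeta_s=\zeta_{t_0}+\int_{t_0}^sa_u\,du+M_s,\qquad z_s=(s,\zeta_s).
\]
The \emph{formal drift} of a real or $V$-valued $C^{1,2}$ function $f$ on $[t_0,t]\times E$ is the process
\[
(Lf)_s=\partial_1f(z_s)+\partial_2f(z_s)a_s+\tfrac12\tr_{b_s}\partial_2^2f(z_s).
\]

\begin{lemma}[Staying at zero]\label{lem:zero}
If $f\in C^{1,2}([t_0,t]\times E,\R)$ satisfies $f\ge0$, $f(z_{t_0})=0$ and $Lf=0$, then $f(z_t)=0$ a.s.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Let $C_s=\int_{t_0}^s(1+\|a_u\|+\|b_u\|^2)\,du$, discard the null set on which $C_t=\infty$, and fix $\varepsilon>0$. For $t_0\le r\le s\le t$ write $\Delta=\Delta_{r,s}=M_s-M_r$ and
\begin{align*}
N_{r,s}&=\partial_2f(z_r)\Delta+\tfrac12\partial_2^2f(z_r)(\Delta,\Delta)
-\tfrac12\int_r^s\tr_{b_u}\partial_2^2f(z_r)\,du,\\
D_{r,s}&=f(z_s)-f(z_r)-N_{r,s}-\varepsilon\big(C_s-C_r+\|\Delta\|^2\big).
\end{align*}
We claim that for each path there is a $\delta>0$ such that
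\begin{equation}\label{eq:taylor}
D_{r,s}\le0\qquad\text{whenever }s-r\le\delta .
\end{equation}
Let $w=(r,\zeta_r+\Delta)$. Apply Taylor's theorem with second order Lagrange remainder on the segment $[z_r,w]$ and the mean value theorem on $[w,z_s]$, and subtract $\int_r^s(Lf)_u\,du=0$. For some $q\in[z_r,w]$ and $p\in[w,z_s]$ this gives
\begin{align*}
f(z_s)-f(z_r)-N_{r,s}
={}&\int_r^s\big[\partial_1f(p)-\partial_1f(z_u)\big]+\big[\partial_2f(p)-\partial_2f(z_u)\big]a_u\,du\\
&+\tfrac12\int_r^s\tr_{b_u}\big[\partial_2^2f(z_r)-\partial_2^2f(z_u)\big]\,du
+\tfrac12\big[\partial_2^2f(q)-\partial_2^2f(z_r)\big](\Delta,\Delta).
\end{align*}
If $r$ and $s$ tend to a common time $v$, then $p$, $q$ and all $z_u$ with $u\in[r,s]$ tend to $z_v$, so the four square brackets tend to zero. By compactness of $[t_0,t]$, their norms are therefore at most $\varepsilon$ once $s-r$ is small enough. With \eqref{eq:tr} this proves \eqref{eq:taylor}.

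Now fix $m\in\N$ and, with $\inf\emptyset=\infty$, define
\begin{gather*}
T=t\wedge\inf\{s\in[t_0,t]\colon C_s+\|\partial_2f(z_s)\|+\|\partial_2^2f(z_s)\|>m\},\\
\sigma_0=t_0,\qquad
\sigma_{k+1}=T\wedge\inf\{s\in[\sigma_k,t]\colon D_{\sigma_k,s}>0\}.
\end{gather*}
Note that $D_{r,s}$ is continuous in $(r,s)$, is $\F_s$-measurable and vanishes for $r=s$. So if $\sigma_k$ is a stopping time, then $s\mapsto D_{\sigma_k\wedge s,s}$ is continuous and adapted. As the filtration is right-continuous, $T$ and all $\sigma_k$ are stopping times. By \eqref{eq:taylor} we have $\sigma_{k+1}\ge T\wedge(\sigma_k+\delta)$, so on each path $\sigma_n=T$ for all large $n$. By continuity $D_{\sigma_k,\sigma_{k+1}}\le0$, and summing these inequalities yields
\begin{equation}\label{eq:sum}
f(z_{\sigma_n})\le\sum_{k<n}N_{\sigma_k,\sigma_{k+1}}
+\varepsilon\Big(C_{\sigma_n}+\sum_{k<n}\|\Delta_{\sigma_k,\sigma_{k+1}}\|^2\Big).
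\end{equation}
We have $C_T\le m$, and the forms $\ell=\one_{\{\sigma_k<T\}}\partial_2f(z_{\sigma_k})$ and $G=\one_{\{\sigma_k<T\}}\partial_2^2f(z_{\sigma_k})$ have norm at most $m$. Moreover, $N_{\sigma_k,\sigma_{k+1}}=0$ on $\{\sigma_k=T\}$. By Lemma~\ref{lem:iso}, the first sum in \eqref{eq:sum} thus has mean zero and the second has mean at most $m$. Since $f\ge0$, Fatou's lemma gives
\[
\E f(z_T)\le\liminf_{n\to\infty}\E f(z_{\sigma_n})\le2\varepsilon m .
\]
As $T$ does not depend on $\varepsilon$, we get $f(z_T)=0$ a.s. Finally, the process defining $T$ is continuous on $[t_0,t]$, so on each path $T=t$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Freezing the terminal time} (as in~\cite{CD,DJR}). Put $\alpha_s=S_{s,t}Y_s$ and $\beta_s=S_{s,t}Z_s$ for $s<t$, and let both be zero at $s=t$. By \eqref{eq:int},
\[
\xi_s=S_{\tau,t}X_\tau+\int_\tau^s\alpha_u\,du+\int_\tau^s\beta_u\,dW_u,\qquad s\in[\tau,t],
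\]
is a continuous adapted process in $\check H$, and $\xi_t=X_t$ a.s. For each $s\in[\tau,t)$ we have $\xi_s=S_{s,t}X_s$ a.s. This is trivial for $s=\tau$, and otherwise follows by applying $S_{s,t}$ to \eqref{eq:mild} at time $s$. By Fubini's theorem the equality also holds $ds\otimes\P$-a.e. We may therefore replace $X_t$ by $\xi_t$ and $S_{s,t}X_s$ by $\xi_s$ throughout \eqref{eq:w1}--\eqref{eq:ito}. The derivatives of $\varphi$ at $(s,\xi_s)$ are continuous in $s$, hence bounded on each path. So \eqref{eq:int} implies \eqref{eq:w1} and \eqref{eq:w2}.

\emph{Squaring the difference.} For $s\in[t_0,t]$ we can now define
\begin{gather*}
\mu_s=\partial_1\varphi(s,\xi_s)+\partial_2\varphi(s,\xi_s)\alpha_s+\tfrac12\tr_{\beta_s}\partial_2^2\varphi(s,\xi_s),
\qquad \nu_s=\partial_2\varphi(s,\xi_s)\beta_s,\\
\eta_s=\varphi(t_0,\xi_{t_0})+\int_{t_0}^s\mu_u\,du+\int_{t_0}^s\nu_u\,dW_u .
\end{gather*}
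Then \eqref{eq:ito} says that $\varphi(t,\xi_t)=\eta_t$. Take $E=\check H\oplus V$ and $\zeta=(\xi,\eta)$, so that $a=(\alpha,\mu)$ and $b=(\beta,\nu)$. The function $\psi(s,(x,y))=\varphi(s,x)-y$ satisfies
\[
\psi(z_{t_0})=0,\qquad (L\psi)_s=\mu_s-\mu_s=0,\qquad \partial_2\psi(z_s)b_s=\nu_s-\nu_s=0 .
\]
By the chain rule, $f=\|\psi\|_V^2$ is of class $C^{1,2}$ and
\[
(Lf)_s=2\big\langle\psi(z_s),(L\psi)_s\big\rangle_V+\|\partial_2\psi(z_s)b_s\|^2_{HS(U_0,V)}=0 .
\]
Lemma~\ref{lem:zero} gives $\|\varphi(t,\xi_t)-\eta_t\|_V^2=f(z_t)=0$ a.s., which is \eqref{eq:ito}.
\end{proof}

We end with the one point at which Theorem~\ref{thm} differs from the statement in the preprint version of~\cite{DJR}.

\begin{remark}\label{rem}
There the first summand of \eqref{eq:w2} is printed as $\|\partial_1\varphi(s,X_s)\|$. The term that occurs in \eqref{eq:ito}, and that the proof in~\cite{DJR} controls, is $\|\partial_1\varphi(s,S_{s,t}X_s)\|$. The printed variant can fail. Let all spaces be $\R$, let $\I=[0,1]$, and put $h(0)=1$ and $h(s)=1/s$ for $s>0$. Then $X=h$ is a mild It\^o process with $S_{s,t}=h(t)/h(s)$ and $Y=Z=0$. For $\varphi(s,x)=sx$ we have $\int_0^1|\partial_1\varphi(s,X_s)|\,ds=\int_0^1s^{-1}ds=\infty$.
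\end{remark}

\begin{thebibliography}{99}

\bibitem{AGMRS} S.~Albeverio, L.~Gawarecki, V.~Mandrekar, B.~R\"udiger and B.~Sarkar. It\^o formula for mild solutions of SPDEs with Gaussian and non-Gaussian noise and applications to stability properties. \emph{Random Oper. Stoch. Equ.} 25 (2017), doi:10.1515/rose-2017-0008.

\bibitem{Ba} R.~F.~Bass. \emph{Probabilistic Techniques in Analysis}. Springer, 1995.

\bibitem{Bi} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.} 9 (1981), 49--89.

\bibitem{BNVW} Z.~Brze\'zniak, J.~M.~A.~M.~van Neerven, M.~C.~Veraar and L.~Weis. It\^o's formula in UMD Banach spaces and regularity of solutions of the Zakai equation. \emph{J. Differential Equations} 245 (2008), 30--58.

\bibitem{CD} D.~Conus and R.~C.~Dalang. The non-linear stochastic wave equation in high dimensions. \emph{Electron. J. Probab.} 13 (2008), 629--670.

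\bibitem{CJKP} S.~Cox, A.~Jentzen, R.~Kurniawan and P.~Pu\v{s}nik. On the mild It\^o formula in Banach spaces. \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 2217--2243. arXiv:1612.03210.

\bibitem{DJR} G.~Da Prato, A.~Jentzen and M.~R\"ockner. A mild It\^o formula for SPDEs. \emph{Trans. Amer. Math. Soc.} 372 (2019), 3755--3807. Numbering refers to the preprint arXiv:1009.3526.

\bibitem{FTT} D.~Filipovi\'c, S.~Tappe and J.~Teichmann. Jump-diffusions in Hilbert spaces: existence, stability and numerics. \emph{Stochastics} 82 (2010), 475--520.

\bibitem{GP} I.~Gasteratos and A.~Pannier. Kolmogorov equations for stochastic Volterra processes with singular kernels. arXiv:2509.21608 (2025).

\bibitem{Ka} R.~L.~Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57 (1995), 11--18.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Math. 1905, Springer, 2007.

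\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}
\end{document}
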